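# Exact capacity and higher-order asymptotics of peak-limited noncoherent fading channels at low SNR

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lapidoth and Wang found the leading low-SNR term of the capacity of a peak-limited stationary Rayleigh fading channel. It depends on $\phi=\sum_{k\ge1}|R(k)|^2$, where $R$ is the fading autocorrelation. We prove that for $\phi>1/2$, including $\phi=\infty$, IID uniform phase modulation achieves capacity *exactly* on a whole interval of SNRs. For $\phi\le1/2$ it is strictly suboptimal at all small SNRs. When $1/2<\phi<\infty$ we evaluate the capacity up to $o(\mathrm{SNR}^4)$. When $\phi\le 1/2$ we find the cubic term, under a decay condition on $R$. This last result also holds with an average-power constraint.

## 1. Setting, prior work, and results

Consider the channel
$$Y_k=\sqrt\rho\,H_kX_k+Z_k,\qquad |X_k|\le1,\quad \mathbb E|X_k|^2\le q,$$
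where $0<q\le1$. The noise is IID $\mathcal{CN}(0,1)$. The fading is an independent, stationary, unit-variance, circularly symmetric Gaussian process. Its autocorrelation is $R$, and the absolutely continuous part of its spectrum has density $f$ on $[-\frac12,\frac12]$. Neither terminal knows the fading realization. As in [1], the capacity in nats is
$$C(\rho,q)=\lim_n \tfrac1n\sup I(X_1^n;Y_1^n).$$
We write $C(\rho)=C(\rho,1)$ for the capacity under the peak constraint alone. Put
$$w_k=|R(k)|^2,\qquad \phi=\sum_{k\ge1}w_k,\qquad \lambda=1+2\phi,\qquad J=J(\rho)=\int\log(1+\rho f),$$
$$u(\alpha)=\log(1+\alpha\rho)-\alpha J,\qquad U(\rho,q)=\max_{0\le\alpha\le q}u(\alpha).$$
If $\phi<\infty$, the spectrum is absolutely continuous, $\lambda=\int f^2$, and $J=\rho-\lambda\rho^2/2+o(\rho^2)$.

### Best previous results

For $\phi<\infty$, Lapidoth and Wang [1] (for $q=1$) and Sethuraman and Hajek [2] proved
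$$C(\rho,q)=\tfrac12(\lambda\alpha_*-\alpha_*^2)\rho^2+o(\rho^2),\qquad \alpha_*=\min\{q,\phi+\tfrac12\}.\tag{1}$$
The bound $C\le U$ holds at every SNR [2]. Both results appear in the joint paper [3], which also treats some multi-antenna and delay-spread channels.

Zhang and Laneman [4] bounded the rate of phase modulation from below by that of a coherent fading channel with SNR $e^{u(1)}-1$. For $\phi>1/2$ and small $\rho$, these bounds together place $C(\rho)$ within $O(u(1)^2)$ of $u(1)$. They identify neither that correction nor an optimal input. To my knowledge, no term beyond (1) was known for channels with memory when $\alpha_*<1$.

### New results

Throughout, $\Theta_k$ are IID uniform on the unit circle, and $C_{\rm PSK}(\rho)$ is the information rate of the input $X_k=\Theta_k$. With $V_k=\sqrt\rho H_k+Z_k$, we show in Section 2 that
$$C_{\rm PSK}=\log(1+\rho)-J-\Delta,\qquad \Delta=I\big(|V_0|;\,|V_{-1}|,|V_{-2}|,\dots\big).\tag{2}$$

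**Theorem 1 (exact capacity).** Let the fading spectrum be arbitrary.

(a) If $J(\rho)\le\rho-2\rho^2$, then $C(\rho)=C_{\rm PSK}(\rho)$.

(b) If $1/2<\phi\le\infty$, then $C(\rho)=C_{\rm PSK}(\rho)$ for all sufficiently small $\rho$.

(c) If $\phi\le1/2$, then $C(\rho)>C_{\rm PSK}(\rho)$ for all sufficiently small $\rho>0$.

For example, suppose $f$ vanishes outside a set of measure $0.01$. Jensen's inequality gives $J\le0.01\log(1+100\rho)$, so (a) gives the exact capacity for all $\rho\le0.45$.

**Theorem 2 (evaluation).** Always $\log(2-e^{-u(1)})\le C_{\rm PSK}\le u(1)$. If $\phi<\infty$, then $\Delta=\frac12\rho^4\sum_{k\ge1}w_k^2+o(\rho^4)$. Hence for $1/2<\phi<\infty$,
$$C(\rho)=\log(1+\rho)-\int\log(1+\rho f)-\frac{\rho^4}{2}\sum_{k\ge1}|R(k)|^4+o(\rho^4).$$

For the next theorem, assume that the fading has memory and that $\gcd\{k\ge1:w_k>0\}=1$. The gcd condition is only a normalization. If the gcd is $m$, the channel interleaves $m$ independent copies of the channel with autocorrelation $R(m\,\cdot)$, which has the same $C$ and $U$. Let
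$$\tau(N)=\sum_{1\le k\le N}k\,w_k,\qquad v=\alpha_*(1-\alpha_*).$$

**Theorem 3 (the next term).** Suppose that either

(i) $\tau(\infty)<\infty$, or

(ii) $f$ is bounded and $\tau(N)\sim\kappa\log N$ for some $\kappa>0$.

Then for every $q\in(0,1]$,
$$C(\rho,q)=U(\rho,q)-\Big(\sqrt{2v^3/3}+o(1)\Big)\rho^3\sqrt{\tau(1/\rho)}.$$

In case (i), Hölder's inequality gives $R\in\ell^{3/2}$, so $f\in L^3$ by Hausdorff–Young. Expanding $U$ then gives, for $q=1$ and $\phi\le1/2$,
$$C(\rho)=\frac{(2\phi+1)^2}{8}\rho^2+\left[\frac{\alpha_*^3-\alpha_*\int f^3}{3}-\sqrt{\frac{2\tau(\infty)}3}\Big(\frac14-\phi^2\Big)^{3/2}\right]\rho^3+o(\rho^3).$$
Case (ii) includes the flat Doppler spectrum of width $\beta<1$, where $\kappa=1/(2\pi^2\beta^2)$. There, when $v>0$, the second term has order $\rho^3\sqrt{\log(1/\rho)}$.

## 2. Preliminaries

Write $t_k=|Y_k|^2$. For $a\in[0,1]^n$, let $Q_a$ be the law of $Y_1^n$ when $X_k=\sqrt{a_k}\,\Theta_k$. Thus $Q_{\mathbf 0}$ is the noise law. Under $Q_a$ the output phases are IID uniform and independent of $t$, so divergences between such laws can be computed from $t$ alone. Let $g_a=\bigotimes_k\mathcal{CN}(0,1+\rho a_k)$.

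Let $T$ be the covariance matrix of $H_1^n$, and let $T[h]$ be the $n\times n$ Toeplitz matrix with symbol $h$. With $D_a=\operatorname{diag}(\sqrt{a_k})$, put
$$G(a)=\log\det(I+\rho D_aTD_a).$$
Given an input $x$ with $|x_k|^2=a_k$, the output has differential entropy $n\log\pi e+G(a)$.

We repeatedly use the Donsker–Varadhan inequality
$$D(P\|Q)\ge \mathbb E_PF-\log\mathbb E_Qe^F.\tag{DV}$$

For $a\in\{0,1\}^n$ and $X_k=a_k\Theta_k$,
$$I(X;Y)=\log(1+\rho)\sum_k a_k-G(a)-D(Q_a\|g_a).\tag{3}$$
By the chain rule, the divergence is a sum over the positions with $a_k=1$. Each summand is the mutual information between $|V_k|$ and the moduli at the earlier such positions. Therefore
$$D(Q_a\|g_a)\le\Delta\sum_k a_k,\qquad \tfrac1nD(Q_{\mathbf 1}\|g_{\mathbf 1})\to\Delta.\tag{4}$$
By the Kolmogorov–Szegő formula, the one-step prediction error of $V$ is $e^J$. Hence $G(\mathbf 1)/n\to J$, which proves (2).

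Extend $a$ by zero to $\mathbb Z$. For $h\in L^2$ with Fourier coefficients $\hat h$, define
$$\mathcal W_h(a)=\sum_{j,k\in\mathbb Z}|\hat h(j-k)|^2a_j(1-a_k).$$
The first inequality of the next lemma underlies the bound $C\le U$ of [2]. The refinement follows the idea of the Berezin-type trace inequalities of Laptev and Safarov [5].

**Lemma 1.** Always $G(a)\ge J\sum a_k$. If $\phi<\infty$, then for every $M>0$,
$$\frac{\rho^2}{2(1+\rho M)^2}\mathcal W_{f\wedge M}(a)\le G(a)-J\sum_k a_k\le\frac{\rho^2}2\mathcal W_f(a).$$

*Proof.* We have $T\succeq T[f]$, with equality if $\phi<\infty$. So we may replace $T$ by $T[f]$.

Let $(e_i)$ be an orthonormal eigenbasis of $D_aT[f]D_a$. Since $\|D_ae_i\|\le1$, there are random variables $\Xi_i\ge0$ with
$$\mathbb E F(\Xi_i)=e_i^*D_aT[F\circ f]D_ae_i\quad\text{whenever }F(0)=0,$$
the missing mass being placed at $0$. The eigenvalues are $\mathbb E\Xi_i$. With $h(x)=\log(1+\rho x)$,
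$$G(a)-J\sum a_k=\sum_i\big[h(\mathbb E\Xi_i)-\mathbb Eh(\Xi_i)\big]\ge0.$$

Taylor's formula with integral remainder gives, for $x,y\ge0$,
$$\frac{\rho^2(x\wedge M-y\wedge M)^2}{2(1+\rho M)^2}\le h(y)+h'(y)(x-y)-h(x)\le\frac{\rho^2}2(x-y)^2.$$
Take $x=\Xi_i$ and $y=\mathbb E\Xi_i$, and average. It remains to note that
$$\sum_i\operatorname{Var}(\Xi_i\wedge M)\ge\sum_k a_k\int(f\wedge M)^2-\operatorname{tr}\big(D_aT[f\wedge M]D_a\big)^2=\mathcal W_{f\wedge M}(a),$$
with equality for $M=\infty$. ∎

We also use the following fact from [1]. If the inputs on disjoint blocks are independent, the total mutual information is at least the sum of the blockwise mutual informations.

**Lemma 2.** Let $\phi<\infty$. Let $(A_k)$ be a $\{0,1\}$-valued process made of IID frames of length $N$, with $\mathbb EA_k=\alpha\le q$ for all $k$. Put $X_k=A_k\Theta_k$ and $\bar d(k)=\frac1N\sum_{j=1}^N\mathbb E[A_j(1-A_{j+k})]$. Then
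$$C(\rho,q)\ge\alpha C_{\rm PSK}+\tfrac1NI(A_1^N;Y_1^N)-\rho^2\sum_{k\ge1}w_k\bar d(k).$$

*Proof.* For $n$ a multiple of $N$, write $I(X;Y)=I(A;Y)+I(X;Y|A)$. The first term is at least $\frac nN I(A_1^N;Y_1^N)$. By (3), (4) and Lemma 1, the second is at least $n\alpha C_{\rm PSK}-\frac{\rho^2}2\mathbb E\mathcal W_f(A_1^n)$. By dominated convergence, $\frac1n\mathbb E\mathcal W_f(A_1^n)\to2\sum_{k\ge1}w_k\bar d(k)$. ∎

Finally we need a single-letter estimate. Let
$$B(z)=\sum_{m\ge0}\frac{z^m}{m!^2}=I_0(2\sqrt z),\qquad \psi=\log B.$$
Comparing coefficients shows that $0<\psi'\le1=\psi'(0)$ on $[0,\infty)$. The density of $|\sqrt x+Z_0|^2$ is $p_x(t)=e^{-x-t}B(xt)$, and $\mathbb E_x$ denotes expectation under it. Put
$$\zeta_y(t)=\partial_y\log p_y(t)=t\psi'(yt)-1.$$

**Lemma 3.** For $0\le x\le y$,
$$0\le-\mathbb E_x\zeta_y\le y-x,\qquad D(p_x\|p_y)\le (y-x)^2/2.$$

*Proof.* By Vandermonde's identity, the coefficients of $z^m$ in $B'^2$ and in $BB''$ are
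$$\frac{\binom{2m+2}m}{(m+1)!^2}\qquad\text{and}\qquad\frac{\binom{2m+2}m}{m!\,(m+2)!}.$$
Their ratio is $(m+2)/(m+1)$, so $BB''\le B'^2\le2BB''$. Hence $0\le(1/\psi')'\le\frac12$, and for $z\le z'$,
$$0\le\psi'(z)-\psi'(z')\le\tfrac12\psi'(z)^2(z'-z)\le(z'-z)\frac{B''(z)}{B(z)}.$$
Differentiating $\int e^{-t}B(xt)\,dt=e^x$ once and twice gives
$$\mathbb E_x[t\psi'(xt)]=\mathbb E_x\big[t^2B''(xt)/B(xt)\big]=1.$$
Therefore $-\mathbb E_x\zeta_y=\mathbb E_x[t(\psi'(xt)-\psi'(yt))]\in[0,y-x]$. Integrating in $y$ gives the divergence bound. ∎

## 3. Proof of Theorem 1

We apply the duality bound (see [6]) with the exact, non-product output law $Q_{\mathbf 1}$. To obtain equality, every error term must be proportional to the power deficit of the input rather than to the block length.

Put $b_k=1-a_k$ and $\mathcal K(a)=D(Q_a\|Q_{\mathbf 0})$. All $O(\cdot)$ and $o(\cdot)$ terms in Lemmas 4 and 5 are uniform in $n$ and $a$.

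**Lemma 4.** Always $\mathcal K(\mathbf 1)-\mathcal K(a)\le\rho^2\sum(1-a_k^2)$. If $\phi<\infty$, the right side may be multiplied by $\frac12+O(\rho)$.

*Proof.* Fix $k$, and let $\gamma=\rho a_k$ and $S=H_k\Theta_k$. Then $\mathcal K(a)$ equals $\gamma-I\big(S;Y_k\mid (Y_j)_{j\ne k}\big)$ plus a term not depending on $a_k$. The I-MMSE identity [7] says that $\frac{d}{d\gamma}I(S;\sqrt\gamma S+Z)$ is the minimum mean-square error in estimating $S$. Applied conditionally, it gives
$$\partial_{a_k}\mathcal K=\rho\,\mathbb E\big|\mathbb E[S|Y]\big|^2.$$

Averaging over the phase gives
$$\mathbb E[S|Y,H]=\sqrt\gamma\,|H_k|^2\,\psi'(\gamma|H_k|^2t_k)\,Y_k.\tag{5}$$
Since $\psi'^2\le\psi'$ and $\mathbb E_x[t\psi'(xt)]=1$, the second moment of (5) is at most $\gamma\mathbb E|H_k|^4=2\gamma$. By Jensen's inequality, $\partial_{a_k}\mathcal K\le2\rho^2a_k$. Integrating one coordinate at a time proves the first claim.

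Now let $\phi<\infty$. Given $\Theta$, the vector $Y$ has covariance $\succeq I$, and its covariance with $H_k$ has squared norm at most $\rho\lambda$. So $\hat H=\mathbb E[H_k|Y,\Theta]$ is Gaussian with variance at most $\rho\lambda$, and
$$\mathbb E\big[|H_k|^2\mid Y,\Theta\big]=1+|\hat H|^2-\mathbb E|\hat H|^2.$$
Hence $\mathbb E[|H_k|^2\mid Y]=1+O(\rho)$ in $L^4$. By (5), $|\mathbb E[S|Y]|\le\sqrt{\gamma t_k}\;\mathbb E[|H_k|^2\mid Y]$. Therefore $\partial_{a_k}\mathcal K\le(1+O(\rho))\rho^2a_k$, and we integrate again. ∎

**Lemma 5.** Always $D(Q_a\|Q_{\mathbf 1})\le\rho^2\sum b_k^2$. If $\phi<\infty$, then
$$D(Q_a\|Q_{\mathbf 1})\le\tfrac12\rho^2\sum b_k^2+o(\rho^2)\sum b_k.$$

*Proof.* Given $H$, the $t_k$ are independent. Convexity of divergence and Lemma 3 give
$$D(Q_a\|Q_{\mathbf 1})\le\sum_k\mathbb E\,D\big(p_{\rho a_k|H_k|^2}\,\big\|\,p_{\rho|H_k|^2}\big)\le\rho^2\sum b_k^2.\tag{6}$$
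To gain the factor $\frac12$, we perturb the fading in an output-dependent way before comparing joint laws.

*Step 1: the perturbation.* Fix $M\ge1$; implied constants may depend on it. Let $T_M=T[f\wedge M]$ and $r=\int f\wedge M$. Write $H=F+F'$ with $F=T_M^{1/2}W$, where $W\sim\mathcal{CN}(0,I)$ and $F'\sim\mathcal{CN}(0,T-T_M)$ are independent. Let
$$\chi(t)=t\wedge M-(1-e^{-M}),\qquad c_1=\mathbb E_0[(t-1)\chi(t)],\qquad c_2=\mathbb E_0\chi^2.$$
Then $\mathbb E_0\chi=0$, and $r,c_1,c_2\to1$ as $M\to\infty$.

Generate $(W,F',t)$ with input powers $a$. Define
$$\eta_k=\tfrac12\rho b_k\chi(t_k),\qquad \mathsf N=T_M^{1/2}\operatorname{diag}(\eta)\,T_M^{1/2},\qquad W'=(I+\mathsf N)W.$$
The fading corresponding to $(W',F')$ is $H+\delta$, where $\delta=T_M(\eta F)$. Products of vectors are taken coordinatewise.

Since $\|\mathsf N\|=O(\rho)$, for small $\rho$ and fixed $t$ the map $W\mapsto W'$ is invertible, with real Jacobian $\det(I+\mathsf N)^2$. Compare the law of $(W',F',t)$ with the law of $(W,F',t)$ under input powers $\mathbf 1$. Data processing gives
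$$D(Q_a\|Q_{\mathbf 1})\le\mathbb E\Big[\|W'\|^2-\|W\|^2-2\log\det(I+\mathsf N)+\sum_k\log\frac{p_{\rho a_k|H_k|^2}(t_k)}{p_{\rho|H_k+\delta_k|^2}(t_k)}\Big].$$

*Step 2: expansion.* We have $-2\log\det(I+\mathsf N)\le-2\operatorname{tr}\mathsf N+(1+O(\rho))\operatorname{tr}\mathsf N^2$.

The function $h\mapsto\psi(\rho|h|^2t)=\log\mathbb E\,e^{2\sqrt{\rho t}\operatorname{Re}(h\Theta_0)}$ is convex on $\mathbb C$. Hence, with $z_k=\zeta_{\rho|H_k|^2}(t_k)$,
$$\log\frac{p_{\rho|H_k|^2}(t_k)}{p_{\rho|H_k+\delta_k|^2}(t_k)}\le-2\rho z_k\operatorname{Re}(\bar H_k\delta_k)+\rho|\delta_k|^2.$$
Also $\rho\,\mathbb E\|\delta\|^2=O(\rho^3)\sum b_k^2$. Using the second inequality in (6), we obtain
$$D(Q_a\|Q_{\mathbf 1})\le(\rho^2+O(\rho^3))\sum b_k^2+E_1+E_2+(1+O(\rho))E_3+E_4,$$
where
$$E_1=2\sum_k\mathbb E[\eta_k(|F_k|^2-r)],\qquad E_2=\mathbb E\,(\eta F)^*T_M(\eta F),$$
$$E_3=\sum_{j,k}|T_M(j,k)|^2\,\mathbb E\eta_j\eta_k,\qquad E_4=-2\rho\operatorname{Re}\mathbb E\,(zH)^*T_M(\eta F).$$

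*Step 3: the four terms.* Given $\mathcal G=\sigma(W,F')$, the $t_k$ are independent. The density $p_x$ is a Poisson$(x)$ mixture of Gamma densities. So $x\mapsto\mathbb E_x\chi$ has second derivative bounded by $4\|\chi\|_\infty$, and $\mathbb E_x\chi=c_1x+O(x^2)$ for all $x\ge0$. This and Lemma 3 give
$$\mathbb E[\eta_k|\mathcal G]=\tfrac12\rho^2c_1a_kb_k|H_k|^2+O(\rho^3b_k|H_k|^4),\qquad \big|\mathbb E[z_k|\mathcal G]\big|\le\rho b_k|H_k|^2.\tag{7}$$
Since $\operatorname{Cov}(|H_k|^2,|F_k|^2)=r^2$,
$$E_1=\rho^2r^2c_1\sum a_kb_k+O(\rho^3)\sum b_k.$$

Given $\mathcal G$, each bilinear form in $E_2,E_3,E_4$ has expectation equal to its value at the conditional means plus diagonal covariance terms. The matrices $T_M$ and $(|T_M(j,k)|^2)$ have norm at most $M$. So by (7) the conditional means contribute $O(\rho^4)\sum b_k^2$.

For the diagonal terms, represent $t_k=|\sqrt{\rho a_k}H_k+Z_k|^2$. Dominated convergence gives
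$$\operatorname{Var}(\chi(t_k)|\mathcal G)\to c_2,\qquad \operatorname{Cov}(z_k,\chi(t_k)|\mathcal G)\to c_1$$
in $L^2$. These are single-letter limits, uniform in $a_k\in[0,1]$. Since $T_M(k,k)=\mathbb E|F_k|^2=\mathbb E\bar H_kF_k=r$,
$$E_2,\ E_3=\tfrac14\rho^2(r^2c_2+o(1))\sum b_k^2,\qquad E_4=-\rho^2(r^2c_1+o(1))\sum b_k.$$

Adding the terms, and using $a_kb_k-b_k=-b_k^2$, gives
$$D(Q_a\|Q_{\mathbf 1})\le\rho^2\big[1-r^2(c_1-c_2/2)\big]\sum b_k^2+o(\rho^2)\sum b_k.$$
The bracket tends to $\frac12$ as $M\to\infty$, and $b_k^2\le b_k$. ∎

**Proof of (a) and (b).** We first show that, for all $n$ and $a$,
$$\mathcal K(\mathbf 1)-\mathcal K(a)+D(Q_a\|Q_{\mathbf 1})\le(\rho-J)\sum b_k.\tag{8}$$
Note that $1-a_k^2+b_k^2=2b_k$. By Lemmas 4 and 5, the left side is always at most $2\rho^2\sum b_k$. If $\phi<\infty$, it is at most $(1+o(1))\rho^2\sum b_k$.

* Under the hypothesis of (a), the first bound gives (8).
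* If $1/2<\phi<\infty$, then $(\rho-J)/\rho^2\to\phi+\frac12>1$. The second bound gives (8) for small $\rho$.
* If $\phi=\infty$, then $\int f<1$ or $\int f^2=\infty$. In the first case $J\le\rho\int f$, and in the second Fatou's lemma applies. Either way $(\rho-J)/\rho^2\to\infty$, so the hypothesis of (a) holds for small $\rho$.

Now let $x$ be any admissible input vector, let $a_k=|x_k|^2$, and let $P_x$ be the resulting output law. Then $D(P_x\|Q_{\mathbf 0})=\rho\sum a_k-G(a)$. The density $dQ_{\mathbf 1}/dQ_{\mathbf 0}$ depends only on $t$, which has the same law under $P_x$ and $Q_a$. So Lemma 1 and (8) give
$$\begin{aligned}D(P_x\|Q_{\mathbf 1})&=\rho\sum a_k-G(a)-\mathcal K(a)+D(Q_a\|Q_{\mathbf 1})\\&\le n(\rho-J)-\mathcal K(\mathbf 1)\\&=n\,u(1)-D(Q_{\mathbf 1}\|g_{\mathbf 1}).\end{aligned}$$
Every input law satisfies $I(X;Y)\le\sup_xD(P_x\|Q_{\mathbf 1})$. Dividing by $n$ and using (4) gives $C\le u(1)-\Delta=C_{\rm PSK}$. The reverse inequality is trivial. ∎

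**Proof of (c).** In Lemma 2, let each frame be entirely off with probability $\epsilon$ and entirely on otherwise. Then $\bar d(k)\le\epsilon\min(1,k/N)$. With the laws taken on $N$ letters,
$$I(A_1^N;Y_1^N)\ge\epsilon\, D\big(Q_{\mathbf 0}\,\|\,(1-\epsilon)Q_{\mathbf 1}+\epsilon Q_{\mathbf 0}\big).$$
Divergence is lower semicontinuous. So a small $\epsilon$ gives a rate above $C_{\rm PSK}$, provided that for some $N$
$$\tfrac1ND(Q_{\mathbf 0}\|Q_{\mathbf 1})-C_{\rm PSK}>\rho^2\sum_{k\ge1}w_k\min(1,k/N).\tag{9}$$
The right side tends to $0$ as $N\to\infty$.

By (DV) with $F=-\rho\sum t_k$, and then Lemma 1,
$$\tfrac1ND(Q_{\mathbf 0}\|Q_{\mathbf 1})\ge-\rho+\tfrac1N\log\det\big((1+\rho)I+\rho^2T\big)\ge-\rho+\log(1+\rho)+J\Big(\frac{\rho^2}{1+\rho}\Big).$$
Since $\lambda\le2$, we have $J(x)\ge x-x^2$. Also $x\mapsto\log(1+\rho x)/x$ is convex and decreasing. Jensen's inequality for the probability density $f$ therefore gives $J(\rho)\ge\frac12\log(1+2\rho)$.

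As $C_{\rm PSK}\le u(1)$, the left side of (9) is, for every $N$, at least
$$\tfrac12\log(1+2\rho)-\frac\rho{1+\rho}-\rho^4=\frac{\rho^3}3-O(\rho^4).$$
This is positive for small $\rho$, so (9) holds for large $N$. ∎

## 4. Proof of Theorem 2

Let $\hat V=\mathbb E[V_0|V_{-1},V_{-2},\dots]$ and $\mathcal F=\sigma(|V_{-1}|,|V_{-2}|,\dots)$. Then $\mathbb E|\hat V|^2=(1+\rho)\varepsilon$, where $\varepsilon=1-e^{-u(1)}<1$. If $\varepsilon=0$, the fading is memoryless and the claims are trivial. So assume $\varepsilon>0$.

The variables $s=|V_0|^2/(1+\rho)$ and $s'=|\hat V|^2/\mathbb E|\hat V|^2$ are standard exponentials. By the Hardy–Hille formula, their joint density relative to the product law is $\sum_{m\ge0}\varepsilon^mL_m(s)L_m(s')$, where $L_m$ are the orthonormal Laguerre polynomials. So the conditional density of $s$ given $\mathcal F$, relative to $e^{-s}$, is $1+\Lambda$, where
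$$\Lambda=\sum_{m\ge1}\varepsilon^mL_m(s)\,\mathbb E[L_m(s')|\mathcal F].$$

In expectations involving $\Lambda$, take $s$ to be an independent standard exponential. Then $\Delta=\mathbb E[(1+\Lambda)\log(1+\Lambda)]$. Jensen's inequality and orthonormality give
$$0\le\Delta\le\log\mathbb E(1+\Lambda)^2\le-\log(1-\varepsilon^2).$$
Since $u(1)=-\log(1-\varepsilon)$, we get $C_{\rm PSK}\ge\log(1+\varepsilon)$. This proves the first claim.

Now let $\phi<\infty$, so that $\varepsilon=\phi\rho^2+o(\rho^2)$. Since $L_1(s)=1-s$,
$$\Lambda=\frac{s-1}{1+\rho}\Big(\mathbb E\big[|\hat V|^2\mid\mathcal F\big]-\mathbb E|\hat V|^2\Big)+O_{L^2}(\rho^4).$$

Put $M_K=\sum_{k=1}^KR(k)V_{-k}$. We have $\mathbb E[\hat V\bar M_K]=\mathbb E[V_0\bar M_K]=\rho\sum_{k=1}^Kw_k$. Hence
$$\lim_{\rho\to0}\mathbb E|\hat V/\rho-M_K|^2=\sum_{k>K}w_k.$$
The variables are Gaussian, so $|\hat V|^2/\rho^2-|M_K|^2$ tends to $0$ in $L^2$ as first $\rho\to0$ and then $K\to\infty$.

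Next we show that the cross terms of $|M_K|^2$ vanish in the limit after conditioning on $\mathcal F$. Given all the other $V$'s, $V_j$ is $\mathcal{CN}(\mu,\sigma^2)$, where $\sigma^2\ge1$ and $\mu$ is Gaussian with $\mathbb E|\mu|^2\le\rho$. If we also condition on $|V_j|$, its mean has modulus at most $|V_j|^2|\mu|$, because $\psi'\le1$. Thus $\mathbb E[V_j\bar V_k|\mathcal F]=O_{L^2}(\sqrt\rho)$ for distinct negative $j,k$.

It follows that
$$\rho^{-2}\Lambda\to(s-1)\sum_{k\ge1}w_k\big(|Z_{-k}|^2-1\big)\quad\text{in }L^2.$$
The limit has second moment $\sum_{k\ge1}w_k^2$.

Finally, $\Delta=\mathbb E\Phi(\Lambda)$ with $\Phi(x)=(1+x)\log(1+x)-x$. Here $0\le\Phi(x)\le x^2$, and $\Phi(x)/x^2\to\frac12$ as $x\to0$. Uniform integrability of $\rho^{-4}\Lambda^2$ gives $\rho^{-4}\Delta\to\frac12\sum_{k\ge1}w_k^2$. The formula for $C$ follows from Theorem 1(b). ∎

## 5. Proof of Theorem 3

Write $\tau=\tau(1/\rho)$. The proof balances two losses. Frequent on–off switching impairs channel estimation, while infrequent switching correlates the output energies and lowers the output entropy.

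### 5.1 Achievability

**Lemma 6.** Let $\phi<\infty$, and let $A\in\{0,1\}^N$ be random with $\mathbb EA_k=\alpha$ for all $k$. Let $X_k=A_k\Theta_k$, and suppose $s=N\rho^2\to0$. For fixed $\theta\in(0,1]$,
$$I(A;Y_1^N)\ge N\big[\log(1+\alpha\rho)-\alpha\log(1+\rho)\big]-\frac{1+\theta}4\rho^4\sum_{j,k}\operatorname{Cov}(A_j,A_k)^2-O_\theta(N\rho^4+s^3).$$

*Proof.* Let $g=g_{\alpha\mathbf 1}$, let $r_a=dg_a/dg$, and let $\bar r$ be the average of $r_A$ over $A$. The auxiliary-channel lower bound gives
$$I(A;Y)\ge\mathbb E\log r_A(Y)-\mathbb E\log\bar r(Y).$$
The first term equals $N[\log(1+\alpha\rho)-\alpha\log(1+\rho)]$.

By convexity, (4) and Theorem 2, $D(P_Y\|\bar rg)\le N\Delta=O(N\rho^4)$. So (DV) with $F=\theta\log\bar r$ gives
$$\theta\,\mathbb E\log\bar r(Y)\le O(N\rho^4)+\log\mathbb E_g\bar r^{1+\theta}.$$
Expanding $x^{1+\theta}$ at $x=1$, and using $\mathbb E_g\bar r=1$, we get
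$$\mathbb E\log\bar r(Y)\le\tfrac{1+\theta}2\mathbb E_g(\bar r-1)^2+O_\theta\big(N\rho^4+\mathbb E_g|\bar r-1|^3\big).\tag{10}$$

Let $e_k=\rho(A_k-\alpha)/(1+\alpha\rho)$, and let $e'$ be an independent copy of the vector $e$. Gaussian integration, together with $\mathbb Ee=0$ and $|\langle e,e'\rangle|\le s$, gives
$$\mathbb E_g\bar r^2=\mathbb E\prod_k(1-e_ke_k')^{-1}=1+\tfrac12\sum_{j,k}(\mathbb Ee_je_k)^2+O(N\rho^4+s^3).\tag{11}$$

Under $g$, the variables $\xi_k=t_k/(1+\alpha\rho)-1$ are IID centered exponentials. For fixed $A$,
$$\log r_A=\sum_k e_k\xi_k+\sum_k O(\rho^2)(1+|\xi_k|).$$
In each fixed $L^p(g)$, the first sum is $O(\sqrt s)$ by the Marcinkiewicz–Zygmund inequality, and the second is $O(s)$. Direct integration gives $\mathbb E_gr_A^6=e^{O(s)}$.

From $|e^x-1-x|\le x^2(1+e^x)$ and Hölder's inequality, $\|r_A-1-\sum e_k\xi_k\|_{L^3(g)}=O(s)$. Averaging over $A$ removes the linear term, so $\mathbb E_g|\bar r-1|^3=O(s^3)$. Insert this and (11) into (10). ∎

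Let $\alpha$ maximize $u$ on $[0,q]$. The function $u(\alpha)/\rho^2$ converges uniformly to $(\lambda\alpha-\alpha^2)/2$, whose unique maximizer on $[0,q]$ is $\alpha_*$. Hence $\alpha\to\alpha_*$.

Fix $c>0$ and put
$$\ell=\lceil c\sqrt\tau/\rho\rceil,\qquad N=\lceil\rho^{-5/4}\rceil.$$
Cut each frame into blocks using a grid of spacing $\ell$ with a uniformly random offset, drawn afresh for each frame. Turn each block on independently with probability $\alpha$. Within a frame,
$$\operatorname{Cov}(A_j,A_k)=\alpha(1-\alpha)\big(1-|j-k|/\ell\big)_+.$$
Therefore $\frac1N\sum_{j,k}\operatorname{Cov}(A_j,A_k)^2\le(\frac23v^2+o(1))\ell$.

Also $\bar d(k)\le\alpha(1-\alpha)\min\{1,k/\ell+k/N\}$. Under (i) or (ii) we have $\tau(\ell)\sim\tau$, and dominated convergence gives
$$\ell\sum_{k>\ell}w_k\le\sum_{j\ge0}2^{-j}\big[\tau(2^{j+1}\ell)-\tau(\ell)\big]=o(\tau).$$
Since $\ell/N\to0$, it follows that $\sum_{k\ge1} w_k\bar d(k)\le(v+o(1))\tau/\ell$.

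Combine Lemmas 2 and 6, using $\Delta=O(\rho^4)$ and $s^3/N=O(\rho^{7/2})$. This yields
$$U-C\le\rho^3\sqrt\tau\Big[\frac vc+(1+\theta)\frac{v^2c}6+o(1)\Big].$$
Taking the infimum over $c$ and $\theta$ gives
$$U-C\le\big(\sqrt{2v^3/3}+o(1)\big)\rho^3\sqrt\tau.\tag{12}$$

### 5.2 Converse

If $v=0$, then (12) and $C\le U$ finish the proof. So let $v>0$.

*Step 1: decomposition of the loss.* Concatenate IID copies of a nearly optimal block input and apply a uniformly random shift. By block superadditivity and concavity of mutual information, this gives, for each $\rho$, a stationary admissible input of rate at least $C-\rho^4$.

Put $A_k=|X_k|^2\in[0,1]$, $\alpha=\mathbb EA_0$ and $g=\mathcal{CN}(0,1+\alpha\rho)$. Then
$$I(X_1^n;Y_1^n)=n\log(1+\alpha\rho)-\mathbb EG(A_1^n)-D(P_{Y_1^n}\|g^{\otimes n}).$$
Define
$$\Gamma=\liminf_n\tfrac1n\mathbb EG(A_1^n)-\alpha J,\qquad \Omega=\liminf_n\tfrac1nD(P_{Y_1^n}\|g^{\otimes n}).$$
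It follows that
$$U-C+\rho^4\ge[U-u(\alpha)]+\Gamma+\Omega.\tag{13}$$
All three terms on the right are nonnegative. By (12), each is $O(\rho^3\sqrt\tau)$. In particular $U-u(\alpha)=o(\rho^2)$, so $\alpha\to\alpha_*$.

*Step 2: small $\Gamma$ forces long correlations.* Let $d(k)=\mathbb E[A_0(1-A_k)]$. By stationarity, $d$ is even. It is also subadditive, because
$$x(1-z)\le x(1-y)+y(1-z)\quad\text{on }[0,1]^3.$$
This inequality is multilinear, so it suffices to check it at the vertices.

Fix $\epsilon\in(0,\frac12)$, and choose $K$ and $M$ as follows.

* In case (i), fix $K$ large, and then fix $M$ large.
* In case (ii), take $K=\lfloor\rho^{-1+\epsilon/2}\rfloor$ and $M=\|f\|_\infty$.

For small $\rho$, these choices ensure three things. First, $\tau(K)\ge(1-\epsilon)\tau$. Second, $[1,K]$ contains a fixed set of lags with $w_k>0$ and gcd $1$. Third, $(1+\rho M)^{-2}|\widehat{f\wedge M}(k)|^2\ge(1-\epsilon)w_k$ for $1\le k\le K$. Lemma 1 then gives
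$$\Gamma\ge(1-\epsilon)\rho^2\sum_{k=1}^Kw_kd(k).\tag{14}$$
Hence $d(k)=O(\rho\sqrt\tau)$ for each lag in the fixed set. The number $1$ is an integer combination of these lags, so $d(1)=O(\rho\sqrt\tau)$. Consequently $Kd(1)\to0$.

Let $\sigma=\min\{d(k)/k:1\le k\le K,\ w_k>0\}$, attained at $k_0$. By (14),
$$\Gamma\ge(1-\epsilon)^2\rho^2\sigma\tau.\tag{15}$$
In particular $\rho^2\sigma\tau=O(\rho^3\sqrt\tau)$.

Dividing $m$ by $k_0$ with remainder, subadditivity gives $d(m)\le\sigma m+Kd(1)$. So, uniformly in $m\ge1$,
$$\operatorname{Cov}(A_0,A_m)=\alpha(1-\alpha)-d(m)\ge v-\sigma m-o(1).\tag{16}$$

*Step 3: long correlations force large $\Omega$.* Let $\xi_k=t_k/(1+\alpha\rho)-1$. Each moment of $\xi_k$ is bounded as $\rho\to0$, and $\mathbb E\xi_0^2=1+O(\rho)$. For $m\ge1$,
$$\mathbb E\xi_0\xi_m=\frac{\rho^2\big[(1+w_m)\mathbb EA_0A_m-\alpha^2\big]}{(1+\alpha\rho)^2}.$$
This is $O(\rho^2)$, and by (16) it is at least $\rho^2(v-\sigma m-o(1))$.

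Put
$$\ell=\big\lceil\sqrt{6\tau/v}\,/\rho\big\rceil,\qquad \gamma_m=\rho^2v\Big(1-\frac m\ell\Big),\qquad S=\sum_{m=1}^\ell\gamma_m\xi_{-m},$$
and let $\tilde S=S\,\mathbf 1\{|S|\le\frac12\}$.

Under $g$, we have $\log\mathbb Ee^{x\xi_0}=-x-\log(1-x)=x^2/2+O(|x|^3)$ for $|x|\le\frac12$. Apply the chain rule to $D(P_{Y_1^n}\|g^{\otimes n})$. To each term after the first $\ell$, apply (DV) conditionally on the past, with the corresponding time shift of $\tilde S\xi_0$ as test function. By stationarity,
$$\Omega\ge\mathbb E\tilde S\xi_0-\tfrac12\mathbb ES^2-O(\mathbb E|S|^3).$$

For fixed $p$, the triangle inequality gives $\|S\|_p=O(\sum\gamma_m)=O(\rho\sqrt\tau)$. Consequently:

* $|\mathbb E(S-\tilde S)\xi_0|\le8\,\mathbb E[S^4|\xi_0|]=O(\rho^4\tau^2)$.
* $\mathbb ES^2=\sum\gamma_m^2+O(\rho^4\tau)$, which is $O(\rho^3\sqrt\tau)$.
* $\mathbb E|S|^3\le\|S\|_2\|S\|_4^2=o(\rho^3)$.

Summing over $1\le m\le\ell$,
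$$\sum\Big(1-\frac m\ell\Big)=\frac\ell2+O(1),\qquad \sum\Big(1-\frac m\ell\Big)^2=\frac\ell3+O(1),\qquad \sum m\Big(1-\frac m\ell\Big)\le\frac{\ell^2}6.$$
Therefore
$$\begin{aligned}\Omega&\ge\rho^4\Big[\frac{v^2\ell}2-\frac{\sigma v\ell^2}6-\frac{v^2\ell}6\Big]-o(\rho^3\sqrt\tau)\\&=\sqrt{2v^3/3}\;\rho^3\sqrt\tau-\rho^2\sigma\tau-o(\rho^3\sqrt\tau).\end{aligned}$$

*Step 4: conclusion.* By (15) and $\Omega\ge0$,
$$\Gamma+\Omega\ge(1-\epsilon)^2(\rho^2\sigma\tau+\Omega)\ge\Big((1-\epsilon)^2\sqrt{2v^3/3}-o(1)\Big)\rho^3\sqrt\tau.$$
Insert this into (13) and let $\epsilon\to0$. The resulting lower bound on $U-C$ matches (12). ∎
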